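\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Invariance of the pathwise It\^o integral across Lebesgue partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"ollmer's pathwise integral depends on a sequence of partitions. For scalar Brownian motion, Chacon, Le Jan, Perkins and Taylor showed that all level-crossing (Lebesgue) partitions give the same quadratic variation outside a single null set. We prove the corresponding theorem in the plane. Outside a single null set, sampling a planar Brownian path at its crossings of any homeomorphic image of a family of parallel lines recovers the quadratic variation, the It\^o integral of every controlled integrand and the solutions of stochastic differential equations. The error bound does not depend on the homeomorphism, which may be chosen after seeing the path. The same null set serves for all non-degenerate scalar or planar paths controlled by a Brownian motion, and this gives an intrinsic form of the pathwise It\^o isometry. In dimension three and higher the invariance fails, even for smooth changes of coordinates whose differential is close to the identity.
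\end{abstract}

\tableofcontents
\newpage

In \cite{follmer}, F\"ollmer derived It\^o's formula from a property of a single trajectory. A continuous path $x:[0,1]\to\R^d$ has quadratic variation $[x]_\pi$ along a sequence $\pi=(\pi^N)$ of partitions with vanishing mesh if
\[
\sum_{[s,t]\in\pi^N}(x_{t\wedge v}-x_{s\wedge v})^{\otimes 2}\ \longrightarrow\ [x]_\pi(v)
\]
for every $v$, with a continuous limit. Left Riemann sums of gradient integrands then converge along $\pi$. Cont and Fourni\'e \cite{CF} carried this over to path-dependent integrands, and Ananova and Cont \cite{AC} proved that the resulting integral satisfies, path by path, the isometry
\begin{equation}\label{eq.intro}
\Big[\int_0^{\cdot}\phi\cdot d^\pi x\Big]_\pi(v)=\int_0^v\langle\phi\,\phi^\top,d[x]_\pi\rangle .
\end{equation}

Both sides of \eqref{eq.intro} depend on $\pi$. For a Brownian path, suitably chosen partitions produce any prescribed increasing function as quadratic variation \cite{DOS}. The classical almost sure convergence theorems \cite{dudley,karandikar} do not remove the difficulty, because their null set changes with the sequence. To regard the integral as a function of the path, one needs a large and natural class of partitions which all give the same answer outside \emph{one} null set.

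Two approaches have been pursued. The first compares partitions of the time axis. Cont and Das \cite{CD} and Das, Kwossek and Pr\"omel \cite{DKP} give roughness conditions under which two sequences agree, and Cont \cite{cont} proves almost sure convergence uniformly over all shifted uniform grids. The second uses \emph{Lebesgue partitions}, which record the passages of the path through a set of levels. They do not depend on the clock, and Ananova and Cont \cite[Section 2.2]{AC} consider partitions of hitting times for this reason. Chacon, Le Jan, Perkins and Taylor \cite{CLPT} proved in 1981 that almost every scalar Brownian path has the same quadratic variation along all sequences of Lebesgue partitions with vanishing mesh. Lemieux \cite{lemieux} extended this to semimartingales, and Das, {\L}ochowski, Matsuda and Perkowski \cite{DLMP} obtained an analogue for fractional Brownian motion. These theorems concern real-valued paths and rest on local time. For vector-valued paths, the results on hitting-time partitions that we know of treat one prescribed sequence of stopping times \cite{karandikar,PP,ALP}.

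We determine the dimensions in which the theorem of \cite{CLPT} holds. Let $f$ be the first component of a homeomorphism of $\R^d$, and sample a Brownian path $B$ each time $f(B)$ reaches a new integer. For $d=1$ this gives the usual Lebesgue partitions. Our main result (Theorem \ref{thm.main}) implies that for $d=2$, almost surely, every partition $\pi$ obtained in this way satisfies
\[
\Big|\sum_{[s,t]\in\pi}B_s\otimes(B_t-B_s)-\int_0^1B\otimes dB\Big|\le C\Big(\log\frac2{|\pi|}\Big)^{-c},
\]
where $c>0$ is an absolute constant and $C$ does not depend on $f$. The level lines need no regularity and may be drawn with full knowledge of the path. The estimate covers the L\'evy area as well as the quadratic variation. It also holds, with the same null set, when the crossings are those of any non-degenerate scalar or planar path controlled by a Brownian motion of arbitrary dimension.

It follows that Riemann sums of controlled integrands, gradient or not, and Euler schemes have the same limits along all these partitions (Theorem \ref{thm.calculus}). The isometry \eqref{eq.intro} then holds with each quadratic variation computed along arbitrary Lebesgue partitions of the path concerned (Proposition \ref{prop.isometry}).

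The restriction to $d\le2$ is sharp. For $d\ge3$ the Lebesgue partitions of a Brownian path are dense among all partitions, and small Lipschitz deformations of parallel hyperplanes already change its quadratic variation (Theorem \ref{thm.failure}).

The proof uses recurrence and planar topology. A planar Brownian path which visits a square of area $2^{-k}$ does so about $k$ times, so the level lines in that square must serve many passages. We show that, up to a small error, only finitely many configurations of level lines matter. The error per square is therefore at most $k^{1-c}$ times its area. To sum over scales, we observe that the squares which contribute are almost disjoint and lie in a Wiener sausage of area $O(1/k)$.

\medskip
\noindent{\bf Outline.} Section \ref{sec.setting} introduces controlled paths and Lebesgue partitions. Section \ref{sec.main} states and proves the invariance theorem. Section \ref{sec.calculus} applies it to pathwise integrals, differential equations and the isometry formula. Section \ref{sec.failure} treats dimensions $d\ge3$.

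\section{Controlled paths and Lebesgue partitions}\label{sec.setting}

We write $x_{s,t}=x_t-x_s$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or matrix, the Lebesgue measure of a set, or the mesh of a partition. The open disc of centre $x$ and radius $r$ is $D(x,r)$.

Let $B$ be a two-sided standard Brownian motion in $\R^n$, let $(\F_t)$ be the filtration of its increments, and let
\[
\BB_{s,t}=\int_s^tB_{s,v}\otimes dB_v
\]
be the continuous version of its iterated It\^o integral. Almost surely, for all $s\le u\le t$,
\begin{equation}\label{eq.chen}
\BB_{s,t}=\BB_{s,u}+\BB_{u,t}+B_{s,u}\otimes B_{u,t},\qquad
B_{s,t}^{\otimes2}=\BB_{s,t}+\BB_{s,t}^\top+(t-s)\,\mathrm{Id}.
\end{equation}
For $\nu<1/2$, the supremum of $(|B_{s,t}|^2+|\BB_{s,t}|)/|t-s|^{2\nu}$ over a compact interval has a finite exponential moment \cite[Chapter 13]{FV}.

The following notion is due to Gubinelli \cite{gubinelli}. It refers to a fixed realization of $B$ and involves no adaptedness.

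\begin{definition}[Controlled path]
A path $X:[0,1]\to\R^p$ is \emph{controlled} if there are $\gamma\in(0,1/2)$, $C<\infty$ and $X':[0,1]\to\R^{p\times n}$ such that, for $s\le t$,
\begin{equation}\label{eq.controlled}
|X'_{s,t}|\le C|t-s|^\gamma,\qquad |X_{s,t}-X'_sB_{s,t}|\le C|t-s|^{1/2+\gamma}.
\end{equation}
It is \emph{non-degenerate} if $X'_t$ has rank $p$ for every $t$.
\end{definition}

Almost every path of an It\^o process with H\"older continuous volatility and bounded drift is controlled, by the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion \cite[Theorem 3.1]{FH}. One may add to it any path of H\"older exponent greater than $1/2$. Further examples are the paths $F(\cdot,B)$ of the non-anticipative functionals in \cite[Section 2.1]{AC}, provided $\nabla_\omega F(\cdot,B)$ is H\"older continuous: their remainder is shown there to be $O(|t-s|^{\nu(1+\nu)})$ for every $\nu\in(1/3,1/2)$.

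\begin{definition}[Lebesgue partition]
A \emph{coordinate} on $\R^d$ is the first component $f$ of a homeomorphism of $\R^d$ onto itself. The \emph{Lebesgue partition} $\pi(f,x)$ of a continuous path $x:[0,1]\to\R^d$ consists of the times
\[
\tau_0=0,\qquad\tau_{i+1}=\inf\big\{t>\tau_i:\ f(x_t)\in\Z\setminus\{f(x_{\tau_i})\}\big\}\wedge1 .
\]
A \emph{Lebesgue sequence} of $x$ is a sequence of such partitions whose mesh tends to zero.
\end{definition}

These partitions are finite, since $f(x)$ is uniformly continuous. Unevenly spaced levels are included, by composing $f$ with a homeomorphism of $\R$. The class of Lebesgue partitions is unchanged when $x$ is composed with a homeomorphism of $\R^d$, and it is carried along by changes of time.

\section{Invariance across Lebesgue partitions}\label{sec.main}

\subsection{The invariance theorem}

For points $a<b$ of a partition $\pi$, the error made by the Riemann sum on $[a,b]$ is
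\[
\mathcal E^\pi_{a,b}:=\int_a^bB\otimes dB-\sum_{\substack{[s,t]\in\pi\\ [s,t]\subset[a,b]}}B_s\otimes B_{s,t}
=\sum_{\substack{[s,t]\in\pi\\ [s,t]\subset[a,b]}}\BB_{s,t}.
\]

\begin{theorem}[Invariance in dimensions one and two]\label{thm.main}
There are an absolute constant $c>0$ and an event $\Omega_0$ of probability one on which the following holds. Let $X$ be a non-degenerate controlled path in $\R^d$, $d\in\{1,2\}$, and let $0<\alpha<1$. Then there is $C<\infty$ such that for every coordinate $f$ on $\R^d$ and all points $a<b$ of $\pi=\pi(f,X)$,
\begin{equation}\label{eq.main}
|\mathcal E^\pi_{a,b}|\le C\,(b-a)^\alpha\varrho(\pi),\qquad\varrho(\pi):=\Big(\log\frac2{|\pi|}\Big)^{-c}.
\end{equation}
\end{theorem}

\begin{remark}
The constant $C$ depends on the realization of $B$, on $X$ and on $\alpha$, but not on $f$. Both $X$ and $f$ may depend on the whole Brownian path, so the points of $\pi$ need not be stopping times.
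\end{remark}

The case $d=1$ will be deduced from $d=2$, so we work in the plane and assume $n\ge2$. Until Section \ref{sec.proof}, constants $C$ depend only on $n$.

A \emph{grid} is a pair
\[
\G=(\Gamma,\Lambda)=\big(f^{-1}(2\Z),\,f^{-1}(2\Z+1)\big),
\]
where $f$ is a coordinate on $\R^2$. We call $\Gamma$ and $\Lambda$ the two \emph{colours} and put $\Sigma=\Gamma\cup\Lambda$. The colours are disjoint closed sets, and each is a union of unbounded curves. Exchanging the colours, or applying an invertible affine map, gives another grid. The \emph{strips} of $\G$ are the sets $\{j<f<j+1\}$, $j\in\Z$. A \emph{bridge} of a strip is a path in its closure which joins its two boundary lines.

\subsection{Loops and short bridges}

We say that a path \emph{surrounds} a disc if it meets every unbounded connected set which meets the disc. The first lemma is the classical argument behind the weak Beurling estimate, in a form which tolerates perturbations of the path.

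\begin{lemma}[Loops]\label{lem.loop}
There is an absolute constant $\zeta\in(0,1]$ such that the following hold for a planar Brownian motion $Z$ and $0<r<\rho\le1$.
\begin{itemize}
\item[(a)] There is an event $L(r,\rho)$, determined by the increments of $Z$ on $[0,\rho]$ and of probability at least $1-C(r/\rho)^\zeta-\rho$, on which some $\theta\le\rho$ has the following property: $Z([0,\theta])\subset D(Z_0,\rho)$, and every continuous $z$ with $|z-Z|\le r$ on $[0,\theta]$ surrounds $D(Z_0,10r)$ during $[0,\theta]$.
\item[(b)] If $E$ is closed, connected and unbounded, $y\in E$ and $|Z_0-y|\ge\rho$, then $Z$ reaches $\overline{D(y,r)}$ before $E$ with probability at most $C(r/\rho)^\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a polygonal path $\chi:[0,1]\to\{3/4<|x|<3/2\}$ which starts at $(1,0)$, winds once around the origin and then crosses its initial segment transversally. A transversal crossing survives small uniform perturbations. Hence there is $r_0\in(0,1/20)$ such that every continuous path within distance $2r_0$ of $\chi$ contains a closed loop around $D(0,1/2)$, and so surrounds this disc.

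Consider the circles with centre $Z_0$ and radii $\lambda=2^{-i}\rho$, where $i\ge1$ and $\lambda\ge r/r_0$. When $Z$ first hits one of them, start a trial. The trial succeeds if, for a time $\lambda^2$, the path stays within $r_0\lambda$ of the rotated and rescaled copy of $\chi$ which starts at the current point. Its outcome is known by the time $Z$ leaves the annulus of radii $\lambda/2$ and $2\lambda$. By the strong Markov property the trials succeed independently, each with the same absolute probability $p_0>0$. There are at least $\log_2(\rho/r)-C$ trials, so all of them fail with probability at most $C(r/\rho)^\zeta$.

Let $L(r,\rho)$ be the event that some trial succeeds and that $Z$ leaves $D(Z_0,\rho)$ by time $\rho$. The exit time has mean $\rho^2/2$, which gives (a). For (b), run the trials on the circles with centre $y$, in decreasing order of radius. A success forces $Z$ to meet $E$ before $\overline{D(y,r)}$.
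\end{proof}

A strip may be narrow in many places. The next lemma shows that a Brownian path is nevertheless unlikely to find one of them. Its proof uses that a strip has only two sides.

\begin{lemma}[Short bridges]\label{lem.bridge}
Let $S$ be a strip of a grid and $0<\delta<\beta\le1$. Let $\mathcal N$ be the closure of the union of all bridges of $S$ of diameter less than $\delta$. A planar Brownian motion started at $x\in S$, with $\dist(x,\Gamma)\ge\beta$, hits $\mathcal N$ before leaving $S$ with probability at most $C(\delta/\beta)^\zeta$.
\end{lemma}

\begin{proof}
We may assume $4\delta<\beta$. Every point of $\mathcal N$ is within $\delta$ of $\Gamma$, so $x\notin\mathcal N$. Let $U$ be the component of $x$ in the open set $S\setminus\mathcal N$, and let $F=S\cap\partial U\subset\mathcal N$. Every path in $S$ from $x$ to $\mathcal N$ meets $F$.

We claim that $F$ does not contain three points $w_1,w_2,w_3$ at mutual distances greater than $3\delta$. Suppose it does, and choose discs $D_i\subset S$ with centres $w_i$ and radii less than $\delta/2$. Each $D_i$ meets $U$ and also meets a bridge $\gamma_i$ of diameter less than $\delta$. The three sets $D_i\cup\gamma_i$ are disjoint. Number them so that, on one boundary line of $S$, the endpoint of $\gamma_2$ lies between the other two. Since $\overline S$ is homeomorphic to $[0,1]\times\R$, the bridge $\gamma_2$ separates these two endpoints in $\overline S$. But $\gamma_1\cup D_1\cup U\cup D_3\cup\gamma_3$ is a path-connected subset of $\overline S$ which avoids $\gamma_2$. This proves the claim.

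Thus $F$ is covered by at most two closed discs of radius $3\delta$ with centres in $F$, and hence by at most two closed discs of radius $4\delta$ with centres on $\Gamma$. Apply Lemma \ref{lem.loop}(b) to each.
\end{proof}

\subsection{Decomposition of the error across scales}

Let $\G$ be a grid and $z$ a continuous planar path defined on $[-2,4]$. Set
\begin{align*}
u&=\max\big(\{-2\}\cup\{v\in[-2,0]:z_v\in\Gamma\}\big),\\
t&=\min\big(\{4\}\cup\{v\in[0,4]:z_v\in\Gamma\}\big),\\
s&=\min\big(\{t\}\cup\{v\in[u,t]:z_v\in\Lambda\}\big),
\end{align*}
and define
\begin{equation}\label{eq.Phi}
\Phi(\G,z)=\big(1-|u+1|\big)\big(\BB_{s,\theta_4}-\BB_{s,\theta_2}\big),\qquad\theta_j=\big((u+j)\vee s\big)\wedge t .
\end{equation}
Apart from the weight, $\Phi$ is the part of $\BB_{s,t}$ which accrues between $2$ and $4$ units of time after the last visit to $\Gamma$. The pair $(\G,z)$ enters only through the times $(u,s,t)$. In particular $\Phi$ is unchanged when the same invertible affine map is applied to $\G$ and $z$.

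Let $\xi$ be the least number $\ge1$ such that
\[
|\BB_{a,b}-\BB_{a',b'}|\le\xi\,(|a-a'|+|b-b'|)^{1/3}
\]
for all $a\le b$ and $a'\le b'$ in $[-2,4]$. By \eqref{eq.chen}, $\xi$ has a finite exponential moment. We have
\begin{equation}\label{eq.holder}
|\Phi|\le2\xi\,\big(1-|u+1|\big),\qquad|\Phi-\Phi'|\le C\xi h^{1/3},
\end{equation}
the second bound holding whenever the two triples of times differ by at most $h\le1$.

If $\G$ is deterministic and $z$ is adapted, then $u$ is $\F_0$-measurable, $\theta_2\le\theta_4$ are stopping times in $[0,4]$, and $B_{s,\theta_2}$ is $\F_{\theta_2}$-measurable. The second factor in \eqref{eq.Phi} is then the It\^o integral $\int_{\theta_2}^{\theta_4}B_{s,v}\otimes dB_v$, so
\begin{equation}\label{eq.centred}
\E[\Phi(\G,z)\mid\F_0]=0 .
\end{equation}

Throughout, $\ell$ stands for $2^{-k}$. For $k\in\Z$ and $m\in\ell\Z$, let $\Phi_{k,m}(\G,z)$ be $\ell$ times the value of \eqref{eq.Phi} computed from the path $v\mapsto z_{m+\ell v}$ and the Brownian motion $v\mapsto\ell^{-1/2}B_{m,m+\ell v}$. Let $\xi_{k,m}$ be the corresponding value of $\xi$. Note that $\Phi_{k,m}=0$ if $z_m\in\Gamma$.

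\begin{lemma}[Decomposition]\label{lem.decomp}
Let $u<t$ be such that $z_u,z_t\in\Gamma$ and $z$ avoids $\Gamma$ on $(u,t)$. Let $s$ be the first time in $[u,t]$ at which $z\in\Lambda$, with $s=t$ if there is none. Then
\[
\BB_{s,t}=\sum_{k\in\Z}\ \sum_{m\in\ell\Z\cap(u,t)}\Phi_{k,m}(\G,z).
\]
Only finitely many terms are non-zero. A term vanishes if $s=t$ or if $2\ell\ge t-u$.
\end{lemma}

\begin{proof}
Put $\theta(h)=((u+h)\vee s)\wedge t$. For $m\in(u,t)$,
\[
\Phi_{k,m}=\Big(1-\Big|\frac{u-m}\ell+1\Big|\Big)_+\big(\BB_{s,\theta(4\ell)}-\BB_{s,\theta(2\ell)}\big).
\]
The second factor vanishes if $s=t$, if $2\ell\ge t-u$, or if $4\ell\le s-u$. When $2\ell<t-u$, the interval $(u,u+2\ell)$ on which the weights are supported lies in $(u,t)$, so the weights sum to one over $m$. The sum over $k$ then telescopes.
\end{proof}

\subsection{Reduction to finitely many grids}

In this subsection $Z$ consists of the first two components of $B$, translated so that $Z_{-5}$ is a given point of $[0,1]^2$. Put $A=4/\zeta$.

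\begin{lemma}[Stability]\label{lem.stable}
For all sufficiently small $\eps>0$, the grids can be divided into at most $\exp(C\eps^{-8A-2})$ classes with the following property. For each grid $\G$ there is an event $G$, defined in terms of $Z|_{[-4,6]}$, such that $\P(G^c)\le C\eps$ for every starting point in $[0,1]^2$, and on $G$
\[
|\Phi(\G',z)-\Phi(\G,Z)|\le C\xi\eps^{1/3}
\]
for every grid $\G'$ in the class of $\G$ and every continuous $z$ with $|z-Z|\le\eps^{4A}$ on $[-4,6]$.
\end{lemma}

\begin{proof}
Put $\beta=\eps^{2A}$, $\delta=\eps^{3A}$ and $\eta=\eps^{4A}$.

\emph{Step 1: the classes.} Let $\mathbb L=\eta\Z^2\cap D(0,2/\eps)$. Say that $y\in\mathbb L$ \emph{sees} a colour if some path in $D(y,3\delta)$ goes from $y$ to that colour without meeting the other one. For each $y\in\mathbb L$ and each colour, record whether $y$ is within distance $\eta$ of the colour and whether $y$ sees it. Two grids are in the same class if their records agree. There are at most $16^{\#\mathbb L}\le\exp(C\eps^{-8A-2})$ classes.

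For $E\in\{\Gamma,\Lambda,\Sigma\}$, let $\widehat E$ be the union of the closed discs of radius $3\eta$ centred at those $y\in\mathbb L$ with $\dist(y,E)\le\eta$. This set depends only on the class. For every grid in the class and $|x|\le1/\eps$,
\begin{equation}\label{eq.hat}
\dist(x,E)\le2\eta\ \Longrightarrow\ x\in\widehat E\ \Longrightarrow\ \dist(x,E)\le4\eta .
\end{equation}

\emph{Step 2: the event.} Let $\mathcal V=\eps\Z\cap[-2,1]$. For $v\in\mathcal V$, let $\sigma_E^+(v)$ be the first time $\ge v$, and $\sigma_E^-(v)$ the last time $\le v$, at which $Z\in\widehat E$. Let $G$ be the event that $|Z|\le1/\eps$ on $[-4,6]$ and that the following hold for every $v\in\mathcal V$.
\begin{itemize}
\item[(G1)] The path run forward from time $v$ satisfies $L(\beta,\eps^A)$.
\item[(G2)] For each $E$ and each sign, if $\sigma=\sigma_E^\pm(v)\in[-3,5]$, then the path $(Z_{\sigma\pm w})_{w\ge0}$ satisfies $L(\eta,\delta)$.
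\item[(G3)] Suppose $Z_v$ lies in a strip $S$ of $\G$ and $\dist(Z_v,\Gamma)\ge\beta$. Then the path run backward from time $v$, until it leaves $S$ or reaches time $-3$, avoids the closure of the union of the bridges of $S$ of diameter less than $7\delta$.
\end{itemize}
The bound on $|Z|$ fails with probability at most $C\eps$. Since $Z_{-4}$ has density at most one, the law of $Z|_{[-4,6]}$ is dominated by the law of Brownian motion started from Lebesgue measure. Under the latter, $Z_v$ is distributed according to Lebesgue measure and, given $Z_v$, the forward and backward paths are Brownian motions. By the strong Markov property and Lemmas \ref{lem.loop} and \ref{lem.bridge}, each single condition fails with conditional probability at most $C\eps^4$. Integrating over $|Z_v|\le1/\eps$ and summing over the $O(1/\eps)$ conditions gives $\P(G^c)\le C\eps$.

\emph{Step 3: hitting times.} We now work on $G$, and mark with a prime the objects attached to $(\G',z)$. By \eqref{eq.hat}, $z$ cannot be in $E'$ while $Z\notin\widehat E$. At time $\sigma=\sigma_E^\pm(v)$ the set $E'$ meets $D(Z_\sigma,10\eta)$. Together with (G2), this gives:
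\begin{itemize}
\item[(H)] Run from time $v$ in the direction $\pm$, the path $z$ does not meet $E'$ before $\sigma$. If $\sigma\in[-3,5]$, it meets $E'$ within a further time $\delta$, and stays in $D(Z_\sigma,2\delta)$ meanwhile.
\end{itemize}
The same is true of $Z$ and $E$. Taking $v=0$ and $E=\Gamma$ yields $|u-u'|\le\delta$ and $|t-t'|\le\delta$.

If $u\wedge u'=-2$, the first bound in \eqref{eq.holder} finishes the proof. So assume that $u,u'>-2$, in which case $Z_u\in\Gamma$ and $z_{u'}\in\Gamma'$. By \eqref{eq.holder} it remains to show that $|s-s'|\le4\eps$.

\emph{Step 4: the time $s$.} Let $v$ be the first point of $\mathcal V$ strictly after $u\vee u'$. If $t\wedge t'\le v+\eps$, then $s$ and $s'$ lie in $[u\wedge u',t\vee t']$, which has length at most $4\eps$. Otherwise $Z$ avoids $\Gamma$ and $z$ avoids $\Gamma'$ during $[v,v+\eps]$, and (G1) gives
\begin{equation}\label{eq.far}
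\dist(Z_v,\Gamma\cup\Gamma')\ge10\beta .
\end{equation}

We claim that the last visit of $Z$ to $\Sigma$ up to time $v$, and the last visit of $z$ to $\Sigma'$ up to time $v$, have the same colour. Put $\sigma=\sigma_\Sigma^-(v)\in[u,v]$. If $\sigma=v$, both visits take place in $D(Z_v,2\delta)$ by (H), so by \eqref{eq.far} they are visits to $\Lambda$ and $\Lambda'$.

Suppose $\sigma<v$. By \eqref{eq.hat} and continuity, $Z$ stays at distance at least $2\eta$ from $\Sigma\cup\Sigma'$ during $[\sigma,v]$. In particular it stays in one strip $S$ of $\G$. Choose $y\in\mathbb L$ with $|y-Z_\sigma|<\eta$. The segment from $y$ to $z_\sigma$ lies in $D(Z_\sigma,2\eta)$ and so avoids $\Sigma'$. Follow this segment, and then follow $z$ backward until it meets $\Sigma'$. By (H) the resulting path stays in $D(y,3\delta)$. Hence $y$ sees, in $\G'$, the colour of the last visit of $z$. As the records agree, $y$ also sees this colour in $\G$. In the same way $y$ sees in $\G$ the colour of the last visit of $Z$. If these colours were different, we could join the two paths from $y$, with a detour along $[y,Z_\sigma]$, to form a bridge of $S$ through $Z_\sigma$ of diameter at most $6\delta$. This contradicts (G3) and proves the claim.

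If the common colour is $\Lambda$, then $s,s'\in[u\wedge u',v]$, so $|s-s'|\le2\eps$. If it is $\Gamma$, then $Z$ avoids $\Lambda$ on $[u,v]$, so $s$ is the minimum of $t$ and the first visit to $\Lambda$ after $v$. The same holds for $s'$, and (H) gives $|s-s'|\le\delta$.
\end{proof}

\subsection{Recurrence and packing}

In this subsection $Z$ consists of the first two components of $B$, translated so that $Z_{-1}=0$. Let $K$ be a large integer and $K\le k\le2K$. Call a continuous path $z$ \emph{admissible} if $|z-Z|\le4^{-K}$ on $[-1,2]$. Let $\mathcal Q_k$ be the family of half-open squares of the lattice $\sqrt\ell\,\Z^2$, and for $Q\in\mathcal Q_k$ put
\[
\mathcal T_Q=\{m\in\ell\Z\cap[0,1):\ Z_{m-5\ell}\in Q\}.
\]
When $\mathcal T_Q$ is not empty it typically has of order $K$ elements. The next lemma improves on the resulting trivial bound by a power of $K$, uniformly over all grids. It is a bracketing argument of the kind used for uniform laws of large numbers. Put $c_0=1/(24A+12)$.

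\begin{lemma}[The error in one square]\label{lem.square}
There is a random variable $D_Q$, vanishing when $\mathcal T_Q$ is empty, such that $\|D_Q\|_{L^p}\le C_pK^{1-c_0}$ for all $p<\infty$ and
\[
\Big|\sum_{m\in\mathcal T_Q}\Phi_{k,m}(\G,z)\Big|\le\ell D_Q
\]
for every grid $\G$ and every admissible $z$.
\end{lemma}

\begin{proof}
Let $N_Q=\#\mathcal T_Q$. From any starting point, the random walk $(Z_{i\ell})$ makes on average at most $1+\sum_{i\le2^k}(2\pi i)^{-1}\le CK$ visits to $Q$ in $2^k$ steps. The Markov property then gives $\E N_Q^p\le p!\,(CK)^p$ for all integers $p\ge1$.

Rescale time by $\ell$ and map $Q$ onto $[0,1)^2$. This change of space variable is the same for all $m\in\mathcal T_Q$. Apply Lemma \ref{lem.stable} with $\eps=K^{-1/(8A+4)}$, so that $\eps^{1/3}=K^{-c_0}$. After rescaling, admissible paths are within $2^{-K}\le\eps^{4A}$ of $Z$. Choose a representative $\G_i$ of each class, and let $G_{i,m}$ be its event for the time window $[m-5\ell,m+6\ell]$. Set
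\[
V_{i,m}=\ell^{-1}\Phi_{k,m}(\G_i,Z),\qquad e_{i,m}=C\xi_{k,m}\big(\eps^{1/3}+\mathbf 1_{G_{i,m}^c}\big),
\]
\[
D_Q=\max_i\Big(\Big|\sum_{m\in\mathcal T_Q}V_{i,m}\Big|+\sum_{m\in\mathcal T_Q}e_{i,m}\Big).
\]
Lemma \ref{lem.stable} and \eqref{eq.holder} give the required inequality.

We turn to the moments. The event $\{m\in\mathcal T_Q\}$ belongs to $\F_{m-5\ell}$. On this event, given $\F_{m-5\ell}$, the variable $V_{i,m}$ has mean zero by \eqref{eq.centred}, and $e_{i,m}$ has mean at most $C\eps^{1/3}$ by the Cauchy--Schwarz inequality. Both are $\F_{m+6\ell}$-measurable and bounded by $C\xi_{k,m}$, and $\xi_{k,m}$ is independent of $\F_{m-5\ell}$. Let $U_m$ be a fixed entry of $\pm V_{i,m}$, or the centred variable $e_{i,m}-\E[e_{i,m}\mid\F_{m-5\ell}]$. Since $\xi$ has an exponential moment,
\[
\E[\exp(\eps U_m)\mid\F_{m-5\ell}]\le\exp(C\eps^2)\quad\text{on }\{m\in\mathcal T_Q\}.
\]
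If $m/\ell$ runs through one residue class modulo $11$, the windows do not overlap. For the sum over such $m\in\mathcal T_Q$, successive conditioning gives
\[
\E\exp\Big(\eps\sum_mU_m-C\eps^2N_Q\Big)\le1 .
\]
Let $\Xi$ be the average of these exponentials over all $i$, all residues and all choices of $U$. There are at most $\exp(C\eps^{-8A-2})$ of them, so
\[
D_Q\le C\big(\eps^{1/3}N_Q+\eps^{-8A-3}+\eps^{-1}\log^+\Xi\big).
\]
Here $\eps^{-8A-3}=\eps K$, and the moments of $\log^+\Xi$ are bounded because $\E\,\Xi\le1$.
\end{proof}

The squares visited at a given scale have total area of order $1/K$. Lemma \ref{lem.square} thus bounds the error at one scale by $K^{-c_0}$, which is not summable over scales. We now show that $K$ consecutive scales together contribute hardly more than one. The packing argument is in the spirit of the study of the packing measure of the planar Brownian path by Le Gall and Taylor \cite{LGT}.

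\begin{proposition}[The error over a range of scales]\label{prop.range}
Let $c=c_0/2$. For large $K$ there is a random variable $M_K$, determined by the increments of $B$ on $[-1,2]$, such that $\E M_K\le CK^{-c}$ and
\[
\sum_{k=K}^{2K}\ \Big|\sum_{m\in\ell\Z\cap[0,1)}\Phi_{k,m}(\G,z)\Big|\le M_K
\]
for every grid $\G$ and every admissible $z$.
\end{proposition}

\begin{proof}
Put $H=K^{c_0/20}$. Fix $C_1$ so that $L(1/H,C_1/H)$ has probability at least $1/2$ for large $K$. Call a pair $(k,m)$ \emph{regular} if the rescaled path $\widetilde Z_v=\ell^{-1/2}Z_{m+\ell v}$ has two properties:
\begin{itemize}
\item $|\widetilde Z_v-\widetilde Z_{-5}|\le H$ on $[-5,6]$;
\item for each $i\in\{-1,0\}$, the path run forward from one of the times $i+jC_1/H$, $0\le j<\lfloor H/C_1\rfloor$, satisfies $L(1/H,C_1/H)$.
\end{itemize}
By independence of increments, a pair is irregular with probability at most $Ce^{-H/C}$. Hence
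\[
M'=\sum_{k=K}^{2K}\ \sum_{m\in\ell\Z\cap[0,1)}2\ell\,\xi_{k,m}\mathbf 1_{\{(k,m)\text{ irregular}\}}
\]
satisfies $\E M'\le CKe^{-H/C}\le CK^{-c}$.

Fix $\G$ and $z$. Call $Q\in\mathcal Q_k$ \emph{active} if $\Phi_{k,m}(\G,z)\ne0$ for some $m\in\mathcal T_Q$ with $(k,m)$ regular. The squares which are not active contribute at most $M'$ in total.

Let $Q$ be active, with corresponding time $m$, and pass to rescaled variables. Since $\Phi\ne0$, we have $u\in(-2,0)$ and $t>u+2$. So the perturbed path is on $\Gamma$ at time $u$, and it avoids $\Gamma$ throughout $[-1,0]$ or throughout $[0,1]$. By regularity it surrounds, during that interval, a disc $D(\widetilde Z_v,10/H)$ with $|v|\le1$. This disc cannot meet $\Gamma$, while its centre is within $2H+1$ of $\Gamma$.

In the original variables, we have attached to $Q$ a disc of radius $\sqrt\ell/H$, centred on the path $Z$, all of whose points $y$ satisfy
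\[
\dist(y,Q)\le2H\sqrt\ell,\qquad\sqrt\ell/H\le\dist(y,\Gamma)\le3H\sqrt\ell .
\]
A given $y$ satisfies the second condition for at most $C\log H$ values of $k$. For each of them it satisfies the first for at most $CH^2$ squares. All these discs lie in the Wiener sausage
\[
\mathcal W=\{y:\ \dist(y,Z([-1,2]))\le2^{-K/2}\}.
\]
Comparing areas, we obtain
\begin{equation}\label{eq.pack}
\sum_{k=K}^{2K}\ \sum_{Q\in\mathcal Q_k\text{ active}}\ell\ \le\ CH^5|\mathcal W| .
\end{equation}

Let $p=8/c_0$. By Lemma \ref{lem.square}, H\"older's inequality and \eqref{eq.pack}, the desired bound holds with
\[
M_K=M'+\big(CH^5|\mathcal W|\big)^{1-1/p}\Big(\sum_{k=K}^{2K}\sum_{Q\in\mathcal Q_k}\ell D_Q^p\Big)^{1/p},
\]
which does not depend on $\G$ or $z$.

It is classical that $\E|\mathcal W|\le C/K$. Indeed, after hitting a disc of radius $r$, the path spends in it an expected time at least $r^2\log(1/r)/C$ during the next unit of time. Integrating over the centre of the disc, with $r=2^{-K/2}$, gives the estimate. Also, by the Gaussian tail of $\sup_{[-1,1]}|Z|$,
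\[
\sum_{Q\in\mathcal Q_k}\ell\,\E D_Q^p\le CK^{(1-c_0)p}\sum_{Q\in\mathcal Q_k}\ell\,\P(\mathcal T_Q\ne\emptyset)^{1/2}\le CK^{(1-c_0)p}.
\]
A second application of H\"older's inequality gives
\[
\E M_K\le\E M'+CH^5K^{2/p-c_0}\le CK^{-c_0/2}.\qedhere
\]
\end{proof}

\subsection{Proof of the invariance theorem}\label{sec.proof}

On a short time interval, a non-degenerate controlled path is close to an affine image of a planar Brownian motion. Proposition \ref{prop.range} absorbs the affine map into the grid and the remainder into the admissible perturbation.

\begin{proof}[\textbf{Proof of Theorem \ref{thm.main}}]
We first take $d=2$.

\emph{Step 1: the event $\Omega_0$.} We require \eqref{eq.chen} and the H\"older bounds of Section \ref{sec.setting}. By the Borel--Cantelli lemma we may also require that $\xi_{k,m}\le Ck$ for all $k\ge1$ and $m\in\ell\Z\cap[0,1]$, with a finite random $C$. Then, for every grid, every path and every interval $I\subset[0,1]$ with $|I|\ge\ell$,
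\begin{equation}\label{eq.crude}
\sum_{m\in\ell\Z\cap I}|\Phi_{k,m}|\le Ck|I| .
\end{equation}

For integers $q\ge2$ and $K$, put $T=2^{-qK}$ and $T'=2^KT$. Divide $[0,1)$ into \emph{blocks} $J=[jT,(j+1)T)$ and, in the same way, into \emph{long blocks} of length $T'$. For an orthogonal matrix $O$, let $M_K(J,O)$ be the variable of Proposition \ref{prop.range} computed from the Brownian motion $v\mapsto T^{-1/2}OB_{jT,(j+v)T}$. For fixed $O$ and a fixed residue of $j$ modulo $3$, these variables are independent and identically distributed. By Hoeffding's inequality, a long block $J'$ satisfies
\begin{equation}\label{eq.long}
\sum_{J\subset J'}T\,\big(M_K(J,O)\wedge K^3\big)\le CK^{-c}\,T'
\end{equation}
except with probability $3\exp(-2^KK^{-8}/C)$. Fix a $2^{-(q+3)K}$-net of the orthogonal group, with at most exponentially many elements in $K$. By the Borel--Cantelli lemma, almost surely, for every $q$ and all large $K$, \eqref{eq.long} holds for all long blocks and all $O$ in the net. This completes the definition of $\Omega_0$.

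From now on we fix a realization in $\Omega_0$ and a non-degenerate planar path $X$ satisfying \eqref{eq.controlled}, extended by constants outside $[0,1]$. Fix an integer $q\ge4/\gamma$. Constants, and the meaning of ``large $K$'', may depend on these data and on $\alpha$, but not on the grid. We write $\Phi_{k,m}=\Phi_{k,m}(\G,X)$ and
\[
\mathcal R_K=\{k:\ (q+1)K\le k\le(q+2)K\}.
\]

\emph{Step 2: freezing the derivative.} Let $J'$ be a long block and $t_0=(\inf J'-T)\vee0$. By the singular value decomposition, $X'_{t_0}=SPO_0$, where $O_0$ is orthogonal, $P$ is the projection onto the first two components, and $S$ is an invertible $2\times2$ matrix. Since $X'$ is continuous and of rank two, $|S^{-1}|\le C$. Let $O$ be a nearest point to $O_0$ in the net. For $v\in[t_0,t_0+3T']\cap[0,1]$ and large $K$,
\[
|S^{-1}X_{t_0,v}-POB_{t_0,v}|\le C(T')^{1/2+\gamma}+C2^{-(q+3)K}\le4^{-K}\sqrt T,
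\]
because $(q-1)(\tfrac12+\gamma)\ge\tfrac q2+3$.

Let $J\subset J'$ be a block other than the first or last block of $[0,1)$. After Brownian rescaling of $J$ to $[0,1)$, an affine image of $X$ is admissible, and $\mathcal R_K$ becomes $\{K,\dots,2K\}$. Replacing $B$ by $OB$ replaces $\Phi_{k,m}$ by $O\Phi_{k,m}O^\top$, which preserves norms of sums. Proposition \ref{prop.range} and \eqref{eq.crude} therefore give, for large $K$ and every grid,
\begin{equation}\label{eq.block}
\sum_{k\in\mathcal R_K}\Big|\sum_{m\in\ell\Z\cap J}\Phi_{k,m}\Big|\le T\,\big(M_K(J,O)\wedge K^3\big).
\end{equation}

\emph{Step 3: from the partition to excursions.} Let $\pi=\pi(f,X)$ and let $a<b$ be points of $\pi$. A single interval $[s,t]\subset[a,b]$ of $\pi$ satisfies
\[
|\BB_{s,t}|\le C|t-s|^{(1+\alpha)/2}\le C(b-a)^\alpha|\pi|^{(1-\alpha)/2}.
\]
We may therefore discard the first two and the last of the intervals in $[a,b]$. Split the others according to the parity of $f(X_s)$. By exchanging the colours, it suffices to bound the sum of $\BB_{s,t}$ over those with $X_s\in\Lambda$. We assume there is at least one.

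For such an interval $[s,t]$, let $u$ be the last visit of $X$ to $\Gamma$ before $s$. Then $(u,s,t)$ is as in Lemma \ref{lem.decomp}, with $u\ge a$ and $t-u\le2|\pi|$. Let $a'$ be the smallest of these times $u$, and $b'$ the largest of the times $t$. Conversely, every excursion of $X$ away from $\Gamma$ within $[a',b']$ which visits $\Lambda$ arises in this way. By Lemma \ref{lem.decomp}, the sum to be bounded is
\[
\sum_k\Delta_k,\qquad\Delta_k=\sum_{m\in\ell\Z\cap(a',b')}\Phi_{k,m},
\]
and $\Delta_k=0$ unless $\ell<|\pi|\wedge(b-a)$. In particular, by \eqref{eq.crude},
\begin{equation}\label{eq.crude2}
|\Delta_k|\le Ck(b-a)\quad\text{for all }k\ge1.
\end{equation}

\emph{Step 4: summation.} We claim that for large $K$
\begin{equation}\label{eq.group}
\sum_{k\in\mathcal R_K}|\Delta_k|\le CK^{-c}(b-a)^\alpha .
\end{equation}
If $b-a<T'$, then \eqref{eq.crude2} bounds the left side by $CK^2(T')^{1-\alpha}(b-a)^\alpha$, which suffices. If $b-a\ge T'$, the long blocks meeting $(a',b')$ have total length at most $3(b-a)$. By \eqref{eq.long} and \eqref{eq.block}, the blocks contained in $(a',b')$, other than the first and last of $[0,1)$, contribute at most $CK^{-c}(b-a)$. At most four other blocks meet $(a',b')$. By \eqref{eq.crude} they contribute at most $CK^2T\le CK^22^{-K}(b-a)$. This proves \eqref{eq.group}.

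Let $K_*\ge2(q+1)$ be such that \eqref{eq.group} holds for $K\ge K_*$. Put
\[
K_0=K_*\vee\Big\lfloor\frac{\log_2(1/|\pi|)}{q+1}\Big\rfloor,\qquad K_{j+1}=\Big\lfloor\frac{q+2}{q+1}K_j\Big\rfloor .
\]
The sequence $K_j$ grows geometrically, and the ranges $\mathcal R_{K_j}$ cover all $k\ge(q+1)K_0$. These scales therefore contribute at most $CK_0^{-c}(b-a)^\alpha\le C\varrho(\pi)(b-a)^\alpha$. If $K_0>K_*$, no smaller $k$ contributes. If $K_0=K_*$, then $\varrho(\pi)$ is bounded below, and the remaining scales contribute at most $C(b-a)$ by \eqref{eq.crude2}. This proves \eqref{eq.main} for $d=2$.

\emph{Step 5: the case $d=1$.} Adjoin an independent Brownian component $B^{n+1}$. By Fubini's theorem, for almost every realization of $B$ there is a realization of $B^{n+1}$ such that the planar result holds for $(B,B^{n+1})$. If $X$ is scalar, controlled and non-degenerate, then $(X,B^{n+1})$ is a non-degenerate planar path controlled by $(B,B^{n+1})$. Apply the planar result to the coordinates $(x,y)\mapsto f(x)$.
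\end{proof}

\section{Intrinsic pathwise calculus}\label{sec.calculus}

\subsection{Riemann sums and Euler schemes}

Let $U$ and $V$ be controlled paths of any dimension, possibly degenerate, with a common exponent $\gamma$. Put
\[
\Theta_{s,t}=U_s\otimes V_{s,t}+U'_s\,\BB_{s,t}\,V_s'^{\top}.
\]
By \eqref{eq.chen} and \eqref{eq.controlled}, $\Theta_{s,t}-\Theta_{s,u}-\Theta_{u,t}=O(|t-s|^{1+\gamma/2})$ for $s\le u\le t$. The sewing lemma \cite[Lemma 4.2]{FH} gives a unique path $\int_0^\cdot U\otimes dV$, starting at zero, such that
\begin{equation}\label{eq.sewing}
\int_s^tU\otimes dV=\Theta_{s,t}+O(|t-s|^{1+\gamma/2}).
\end{equation}
This is the rough integral of \cite{gubinelli}. When the paths and their derivatives are adapted and $V$ is an It\^o process, it is a version of the It\^o integral; see \cite[Chapter 5]{FH}. Its definition takes $\BB$ as an input. The next theorem recovers it from plain Riemann sums along any Lebesgue sequence.

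\begin{theorem}[Invariance of the pathwise integral]\label{thm.calculus}
On $\Omega_0$, let $X$ be a non-degenerate controlled path in dimension one or two. The following bounds hold for every Lebesgue partition $\pi$ of $X$, with constants independent of $\pi$.
\begin{itemize}
\item[(a)] For all controlled paths $U,V$, uniformly in $v\in[0,1]$,
\begin{align*}
\Big|\sum_{[s,t]\in\pi}U_s\otimes V_{s\wedge v,t\wedge v}-\int_0^vU\otimes dV\Big|&\le C\varrho(\pi),\\
\Big|\sum_{[s,t]\in\pi}U_{s\wedge v,t\wedge v}\otimes V_{s\wedge v,t\wedge v}-\int_0^vU'_tV_t'^{\top}dt\Big|&\le C\varrho(\pi).
\end{align*}
\item[(b)] Let $\sigma\in C_b^3(\R^p,\R^{p\times n})$ and let $y$ solve the rough differential equation $dy=\sigma(y)\,dB$ driven by $(B,\BB)$. The Euler scheme $y^\pi_0=y_0$, $y^\pi_t=y^\pi_s+\sigma(y^\pi_s)B_{s,t}$ for $[s,t]\in\pi$, satisfies
\[
\max_{t\in\pi}|y^\pi_t-y_t|\le C\varrho(\pi).
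\]
\end{itemize}
\end{theorem}

For deterministic $\sigma$ and $y_0$, the path $y$ is almost surely the It\^o solution \cite[Theorem 9.1]{FH}.

\begin{proof}
(a) Take $\alpha>1-\gamma$ in Theorem \ref{thm.main}. The discrete Young inequality \cite{young} bounds $\sum w_sg_{s,t}$ by a constant times the product of the $\gamma$-H\"older norm of $w$ and the $\alpha$-H\"older seminorm of $g$ on the points of the partition. With $g=\mathcal E^\pi_{0,\cdot}$, and bounding the last incomplete interval separately, it gives
\[
\sup_v\Big|\sum_{[s,t]\in\pi}w_s\,\BB_{s\wedge v,t\wedge v}\Big|\le C\varrho(\pi)
\]
for every $\gamma$-H\"older function $w$. Apply this to the products of entries of $U'$ and $V'$. The first bound now follows by summing \eqref{eq.sewing}. The second follows by summing
\[
U_{s,t}\otimes V_{s,t}=U'_s\big((t-s)\,\mathrm{Id}+\BB_{s,t}+\BB_{s,t}^\top\big)V_s'^{\top}+O(|t-s|^{1+\gamma/2}).
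\]

(b) Fix $\nu\in(1/3,1/2)$. We use the following facts, valid uniformly on bounded sets of $\nu$-H\"older rough paths $(B,\mathbb X)$ \cite{davie}, \cite[Chapter 8]{FH}. The solution is a Lipschitz function of its initial point and of the rough path, and it satisfies
\[
y_{s,t}=\sigma(y_s)B_{s,t}+(D\sigma\,\sigma)(y_s)\,\mathbb X_{s,t}+O(|t-s|^{3\nu}).
\]
Let $g$ be the piecewise linear interpolation of $\mathcal E^\pi_{0,\cdot}$. By \eqref{eq.main}, its $2\nu$-H\"older seminorm is at most $C\varrho(\pi)$. So $\mathbb X_{s,t}=\BB_{s,t}-g_{s,t}$ defines a rough path whose solution $\widetilde y$ is within $C\varrho(\pi)$ of $y$. For $[s,t]\in\pi$ we have $\mathbb X_{s,t}=0$, so one Euler step differs from the flow of $(B,\mathbb X)$ by $O(|t-s|^{3\nu})$. As this flow is Lipschitz, the errors add up to $|y^\pi-\widetilde y|\le C|\pi|^{3\nu-1}$.
\end{proof}

\begin{remark}
The estimate \eqref{eq.main} is a uniform version of Property (RIE) of Perkowski and Pr\"omel \cite{PP}. That such a property yields convergence of Riemann sums and Euler schemes along a given sequence is known from \cite{PP,ALP,AKLP}. The new content of Theorem \ref{thm.calculus} is that it holds for all Lebesgue partitions at once.
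\end{remark}

\subsection{The isometry formula}

We first check that vanishing mesh follows from a condition on the coordinates alone. In dimension one, a disc means an interval.

\begin{lemma}[Vanishing mesh]\label{lem.mesh}
Almost surely, the following holds for every non-degenerate controlled path $X$ in dimension one or two. If $r_N\to0$ and the coordinate $f_N$ takes at least two integer values on every disc of radius $r_N$, then $|\pi(f_N,X)|\to0$.
\end{lemma}

\begin{proof}
Wiener measure has full support. By Blumenthal's zero-one law, almost surely, for every rational $t$, every continuous path $\omega:[0,1]\to\R^n$ starting at $0$ is the uniform limit of $\lambda^{-1/2}B_{t,t+\lambda\,\cdot}$ along some sequence $\lambda\to0$. By \eqref{eq.controlled}, the corresponding rescalings of $X$ converge to $X'_t\omega$. For $d=2$ we can choose $\omega$ so that $X'_t\omega$ is a translate of the path $\chi$ from Lemma \ref{lem.loop}. Hence $X$ surrounds some disc during every time interval. For $d=1$ the same argument shows that its range on every time interval contains a disc.

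Cover $[0,1]$ by finitely many short intervals. Once $r_N$ is smaller than the radii of all the corresponding discs, $f_N(X)$ takes two integer values in each interval. Each interval then contains a point of $\pi(f_N,X)$.
\end{proof}

Say that a continuous path $x$ has \emph{intrinsic quadratic variation} $[x]$ if it has a Lebesgue sequence and $[x]_\pi=[x]$ along every one of them. For $d=1$ this corresponds to the quadratic arc length of \cite{CLPT}.

\begin{proposition}[Intrinsic isometry formula]\label{prop.isometry}
Almost surely, the following holds for every non-degenerate controlled path $X$ in $\R^d$, $d\le2$, and every controlled path $\phi$ in $\R^d$. The path $X$ has intrinsic quadratic variation $[X]=\int_0^\cdot X'X'^{\top}dt$. Along every Lebesgue sequence $\pi$ of $X$, the left Riemann sums of $\phi$ against $X$ converge uniformly to the same path $I=\int_0^\cdot\phi\cdot dX$, and
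\[
[I]_\pi(v)=\int_0^v\langle\phi\,\phi^\top,d[X]\rangle .
\]
If $\phi$ does not vanish, the right side is also the intrinsic quadratic variation of $I$.
\end{proposition}

\begin{proof}
By \eqref{eq.sewing}, $I$ is controlled with $I'=\phi^\top X'$. All assertions but the last follow from Lemma \ref{lem.mesh} and Theorem \ref{thm.calculus}(a). If $\phi$ does not vanish, neither does $I'$, since $X'$ has rank $d$. The same two results then apply with $I$ as the path which generates the partitions.
\end{proof}

\section{Failure of invariance in dimension three and higher}\label{sec.failure}

In this section $B$ is a Brownian motion in $\R^d$, $d\ge3$, with first component $B^1$.

\begin{theorem}[Dependence on the coordinate]\label{thm.failure}\
\begin{itemize}
\item[(a)] Almost surely, for all $0<t_1<\dots<t_N<1$ and $\eps>0$, there is a $C^\infty$ diffeomorphism $h$ of $\R^d$ such that $\pi(h^1,B)$ has exactly $N$ interior points $\tau_1,\dots,\tau_N$, and $|\tau_i-t_i|<\eps$.
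\item[(b)] For every $\kappa>0$ there is $c_\kappa>0$ with the following property. Almost surely there are $\eps_N\to0$ and $C^\infty$ diffeomorphisms $h_N$ with $\sup|Dh_N-\mathrm{Id}|\le\kappa$, such that $\pi^N=\pi(h_N^1/\eps_N,B)$ has vanishing mesh and
\[
\liminf_{N\to\infty}\sum_{[s,t]\in\pi^N}(B^1_{s,t})^2\ge1+c_\kappa .
\]
\end{itemize}
\end{theorem}

By \cite[Theorem 7.4]{DOS}, any given increasing function vanishing at $0$ is almost surely the limit of the quadratic sums of $B^1$ along some partitions with vanishing mesh. By (a) and continuity of the path, these may be taken to be Lebesgue partitions of $B$. Part (b) shows that invariance cannot be restored by a bi-Lipschitz bound on the coordinates.

\begin{proof}
(a) Write $x=(x_1,\bar x)$. The Brownian motion $\bar B$ has dimension at least two and does not return to its starting point, in either direction of time. So almost surely, for every rational $t$, the point $\bar B_t$ is visited only at time $t$. We may assume that the $t_i$ are rational and that the intervals $(t_i-\eps,t_i+\eps)$ are disjoint and contained in $(0,1)$. By compactness there are disjoint balls $D_i$ centred at $\bar B_{t_i}$ such that, during $[0,1]$, $\bar B$ visits $D_i$ only in $(t_i-\eps,t_i+\eps)$.

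Take smooth functions $0\le\varphi_i\le1$ supported in $D_i$ with $\varphi_i(\bar B_{t_i})=1$, and take $\lambda>0$ with $\lambda\sup_{[0,1]}|B^1|<1/4$. Put
\[
f(x)=\lambda x_1+\tfrac12+\sum_i(-1)^i\varphi_i(\bar x),\qquad h(x)=(f(x),\bar x).
\]
Then $h$ is a diffeomorphism. While $\bar B$ is outside the balls, $f(B)\in(1/4,3/4)$. While $\bar B\in D_i$, $f(B)$ attains exactly one integer value, namely $1$ for even $i$ and $0$ for odd $i$. This proves (a).

(b) Fix a smooth function $0\le\varphi\le1$ supported in the ball of radius $1/4$, with $\varphi(0)=1$. Choose $0<\mu<1/10$ with $\mu\sup|\nabla\varphi|\le\kappa\wedge\frac12$. Let $g$ be the piecewise linear function with values $0,-\frac15,1-\frac\mu2,-\frac15$ at times $0,\frac14,\frac12,1$. Call an integer $i$ \emph{isolated} if
\[
|B_{i,i+v}-g(v)e_1|\le\frac\mu{10}\ \text{ for }v\in[0,1],\qquad|B_v-B_{i+1/2}|>\frac12\ \text{ for }v\notin[i,i+1].
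\]
The first condition has positive probability, and it places $B_i$ and $B_{i+1}$ at distance more than $9/10$ from $B_{i+1/2}$. By transience, $i$ is isolated with some probability $p>0$. By the ergodic theorem, the isolated integers have density $p$.

Work on the time interval $[0,N]$ and suppose that $[0,N)$ contains at least $pN/2$ isolated integers. Averaging over $a\in[0,1)$, we find $a$ and a set $\mathcal I$ of at least $\mu pN/10$ of them such that, for $i\in\mathcal I$, $B^1_i-a$ is within $\mu/10$ of an integer $j_i$. Put
\[
f_0(x)=x_1-a,\qquad f(x)=f_0(x)+\mu\sum_{i\in\mathcal I}\varphi(x-B_{i+1/2}).
\]
The bumps have disjoint supports, so $x\mapsto(f(x),\bar x)$ is a diffeomorphism whose differential is within $\kappa$ of the identity.

The support of the $i$th bump is visited only during $[i,i+1]$. On that interval $f_0(B)-j_i$ stays within $\mu/5$ of the profile $g$. The visits therefore all belong to a single excursion of $f_0(B)$ above $j_i$. This excursion does not reach $j_i+1$, whereas $f(B)$ exceeds $j_i+1$ at time $i+\frac12$ and stays below $j_i+2$. Thus the partition generated by $f$ is the partition generated by $f_0$ with two more points for each $i\in\mathcal I$: the time at which $f(B)$ reaches $j_i+1$, and the next return to $j_i$. Each such pair adds two increments of $B^1$ of size at least $1-\mu$ and leaves the other increments of $B^1$ unchanged. The quadratic sum of $B^1$ increases by at least $2(1-\mu)^2\,\#\mathcal I\ge\mu pN/10$.

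Apply this to $v\mapsto\eps^{-1}B_{\eps^2v}$ with $\eps=N^{-1/2}$. The construction succeeds with probability tending to one, hence almost surely for infinitely many $N$. By Lemma \ref{lem.mesh} and Theorem \ref{thm.calculus} for the scalar path $B^1$, the partitions generated by $f_0$ have vanishing mesh and their quadratic sums on $[0,1]$ tend to $1$. The partitions generated by $f$ refine them. This proves (b) with $c_\kappa=\mu p/10$.
\end{proof}

\begin{remark}[The plane is critical]
The construction in (b) also works for $d=2$ if the second condition of isolation is imposed only for $v\in[0,N]$. An integer is then isolated with probability at least a constant times $(\log N)^{-2}$. We obtain two Lebesgue partitions, with level spacing of order $\eps$, whose quadratic sums differ in mean by at least a constant times $(\log1/\eps)^{-2}$. In mean, therefore, the uniform rate in the plane cannot be better than a power of the logarithm. We do not know the best exponent $c$ in Theorem \ref{thm.main}.
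\end{remark}

\begin{remark}[On the hypotheses]
In Theorem \ref{thm.main} one cannot replace coordinates by arbitrary smooth functions on the plane, as the function $\frac12+\sum(-1)^i\varphi_i$ in the proof of (a) shows. Nor can one drop the rank condition, since every partition is a Lebesgue partition of the controlled path $(B^1_t,t)$. The theorem concerns partitions generated by one coordinate. Superpositions of several such partitions, and the exit times from balls used in \cite{AC}, are not treated here.
\end{remark}

\end{document}
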